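\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bdx}{\dot{\bf x}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bdp}{\dot{\bf p}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bdX}{\dot{\bf X}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bdP}{\dot{\bf P}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{teo}{Theorem}
\newtheorem{df}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{pro}{Proposition}

\begin{document}

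\title{A sharp existence criterion for extended deterministic mean-field games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an extended mean-field game, the velocity of the population solves an implicit equation at each time. We prove that the game has a solution whenever this equation admits a lower semicontinuous family of solutions with linear growth. Uniqueness, monotonicity and smallness are not required. We then show that some condition of this type is needed: there is a smooth one-dimensional game that has no solution on any short time interval. Finally, for quadratic Hamiltonians with an arbitrary continuous coupling through the mean velocity, we prove that our condition is necessary and sufficient for solvability for all potentials, terminal costs and initial data.
\end{abstract}

\section{Introduction}

Mean-field games (MFGs) \cite{HMC,LL} model competition among a continuum of small players. In an extended MFG, also called an MFG of controls, the cost of a player depends on the velocities of the others as well as on their positions. Gomes and Voskanyan \cite{GV} wrote the deterministic problem as the system
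\begin{equation}\label{mfge}
\begin{cases}
-u_t+H(x,D_xu,\bX,\bdX)=0,\\
\bdX=-D_pH(\bX,D_xu(\bX,t),\bX,\bdX),\\
u(x,T)=\psi(x,\bX(T)),\qquad \bX(0)=X_0,
\end{cases}
\end{equation}
for a value function $u\colon\Rr^d\times[0,T]\to\Rr$ and a path of random variables $\bX\colon[0,T]\to L^q(\Omega;\Rr^d)$, $1\le q<\infty$. The second equation is implicit. Given the positions $X$ and the momenta $P$, the velocity $Z$ must solve the \emph{velocity equation}
\begin{equation}\label{velocity}
Z=-D_pH(X,P,X,Z).
\end{equation}
The main theorem of \cite{GV} gives a solution to \eqref{mfge} when $X_0$ has a density and \eqref{velocity} determines $Z$ as a Lipschitz function of $(X,P)$. The latter hypothesis is Assumption G of that paper.

Later work has kept the unique solvability of \eqref{velocity} and has derived it from monotonicity or from a contraction property; see \cite{CL}, \cite[Section 4.6]{CD}, \cite{K1,K2,JM}, and the recent study \cite{LLLM} of this equation. In the deterministic case, the closest result is due to Bonnans, Gianatti and Pfeiffer \cite{BGP}. They allow constraints and do not need a density, but they assume a monotone price interaction. Other results concern separable costs, for which \eqref{velocity} is explicit \cite{CLa,Dj,HS}, or potential games, which can be solved by minimization \cite{SS,MPS}.

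These hypotheses exclude strong imitation among the players. For example, consider
\begin{equation}\label{model}
H(x,p,X,Z)=\frac{|p+b(EZ)|^2}{2}+V(x,X,Z).
\end{equation}
The case $b(z)=\beta z$ is a model example in \cite{GV}. If $d=1$ and $b(z)=-2\tanh z$, then \eqref{velocity} has up to three solutions, and no continuous choice among them exists.

Our main result covers such problems. It replaces unique solvability by Assumption \ref{stable}, which asks only for a lower semicontinuous set of solutions to \eqref{velocity} with linear growth.

\begin{teo}\label{teoexist}
Suppose that Assumptions \ref{psi}--\ref{stable} of Section \ref{exist} hold. Then, for every $T>0$ and $X_0\in L^q(\Omega;\Rr^d)$, system \eqref{mfge} has a solution $(u,\bX)$ in the sense of Definition \ref{defsol}, on the probability space $\Omega\times[0,1]$. The function $u$ is Lipschitz in $x$ and locally Lipschitz in $(x,t)$. Almost surely, $u(\cdot,t)$ is differentiable at $\bX(t)$ for all $0<t<T$.

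If $X_0$ has a density, and $D_xH$ and $D_pH$ are locally Lipschitz in $(x,p)$, locally uniformly in the other variables, then $\bX$ can be defined on $\Omega$.
\end{teo}

This extends the theorem of \cite{GV} (Remark \ref{rmkGV}). Under a linear a priori bound, Assumption \ref{stable} holds whenever the solution sets of \eqref{velocity} are totally disconnected; for instance, they may be finite or countable (Proposition \ref{light}).

One would like to assume nothing about \eqref{velocity} beyond solvability and a priori bounds. This is impossible.

\begin{teo}\label{teonon}
For $d=1$, there are smooth data $H$ and $\psi$, with $H$ of the form \eqref{model}, and an initial condition $X_0$ with the following properties. All the assumptions of \cite[Theorem 1]{GV} hold except Assumption G. Equation \eqref{velocity} is always solvable, and $D_pH$ is $1$-Lipschitz in $Z$. For every sufficiently small $T>0$, system \eqref{mfge} has no solution.
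\end{teo}

Thus, the contraction condition of \cite{GV}, a Lipschitz constant $\rho<1$, cannot be relaxed to $\rho=1$. For the Hamiltonians \eqref{model}, we determine exactly when existence holds. We call $V$ and $\psi$ \emph{admissible} if $V$, $D_xV$ and $\psi$ are bounded and continuous and $\psi$ is uniformly Lipschitz in $x$.

\begin{teo}\label{teoiff}
Let $d\ge1$ and $T>0$, let $b\colon\Rr^d\to\Rr^d$ be continuous, and set $\Lambda(z)=z+b(z)$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item System \eqref{mfge} with the Hamiltonian \eqref{model} has a solution for all admissible $V$, $\psi$ and all $X_0\in L^q$.
\item The same holds for all admissible $V$, $\psi$ and all $X_0\in L^q$ that have a density.
\item There is a set $S\subset\Rr^d$ such that $\Lambda|_S$ is an open map of $S$ onto $\Rr^d$.
\item Assumption \ref{stable} holds.
\end{enumerate}
\end{teo}

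The main difficulty is that, without uniqueness in \eqref{velocity}, the law of $\bdX(t)$ has no compactness in time. To prove Theorem \ref{teoexist}, we choose solutions of \eqref{velocity} in a way that may jump in time but is continuous in $L^1(0,T)$. This rests on the selection theorem of Fryszkowski \cite{Fr}; see also \cite{BC}. Lower semicontinuous families of solutions were used for implicit ordinary differential equations by Ricceri \cite{R1} and by Bielawski and G\'orniewicz \cite{BG}, and the index argument in Proposition \ref{light} adapts an idea of \cite{BG}. Surjections with property (iii) are called inductively open; see \cite{R2}. The fixed-point problem for measures on state--costate paths follows \cite{BGP}. We are not aware of earlier results like Theorems \ref{teonon} and \ref{teoiff}.

The paper is organized as follows. Section \ref{formulation} defines solutions and discusses the velocity equation. Theorem \ref{teoexist} is proved in Section \ref{exist}, and Section \ref{suff} gives conditions that imply Assumption \ref{stable}. Sections \ref{nonexist} and \ref{necessity} contain the proofs of Theorems \ref{teonon} and \ref{teoiff}. We close with some remarks in Section \ref{final}. A lemma from optimal control is proved in the Appendix.

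\section{Extended mean-field games}\label{formulation}

\subsection{Random variable framework}

We write $\Ll(X)$ for the law of $X$ and $\|X\|$ for its $L^q$ norm. Let $\Pp_q$ be the space of probability measures on $\Rr^d\times\Rr^d$ with finite $q$-th moment, with the Wasserstein distance $W_q$. For $\mu=\Ll(X,Z)$, we set $\|\mu\|=\|X\|+\|Z\|$. All data depend on random variables only through their joint law, and continuity refers to $W_q$. Thus, we write the Lagrangian either as $L(x,v,X,Z)$ or as $L(x,v,\mu)$, and similarly for $V$, $\psi$ and
\[
H(x,p,\mu)=\sup_{v\in\Rr^d}\{-v\cdot p-L(x,v,\mu)\}.
\]
Given a measurable path $t\mapsto\mu_t\in\Pp_q$ and a terminal distribution $m$, the value function is
\begin{equation}\label{value}
u(x,t)=\inf_{\bx(t)=x}\ \int_t^TL(\bx,\bdx,\mu_s)\,ds+\psi(\bx(T),m),
\end{equation}
where $\bx$ ranges over absolutely continuous paths.

\begin{df}\label{defsol}
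Let $\bX(t)=X_0+\int_0^t\bdX\,ds$, where $\bdX$ is jointly measurable and $\|\bdX(t)\|$ is essentially bounded. Set $\mu_t=\Ll(\bX(t),\bdX(t))$ and $m=\Ll(\bX(T))$. The pair $(u,\bX)$ solves \eqref{mfge} if
\begin{enumerate}[label=\alph*)]
\item $u$ is given by \eqref{value};
\item almost surely, the path $\bX(\cdot)$ is optimal for $u(X_0,0)$;
\item almost surely, for a.e.\ $t$, $D_xu(\bX(t),t)$ exists and the second equation in \eqref{mfge} holds.
\end{enumerate}
\end{df}

By dynamic programming, $u$ is then a viscosity solution of the first equation in \eqref{mfge}. This is meant in the usual sense if $\mu_t$ is continuous in $t$, and in the sense of \cite{Is} otherwise. Our non-existence results use only b), which is the Nash equilibrium condition.

\subsection{The velocity equation}

For $\lambda=\Ll(X,P)$, define
\[
\Phi_\lambda(\mu)=\Ll\big(X,-D_pH(X,P,\mu)\big),\qquad \Fix(\lambda)=\{\mu\in\Pp_q:\Phi_\lambda(\mu)=\mu\}.
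\]
The solutions $Z$ of \eqref{velocity} correspond to the points $\mu=\Ll(X,Z)$ of $\Fix(\lambda)$. Let $\Qq_M$ be the set of laws $\Ll(X,P)\in\Pp_q$ with $|P|\le M$ a.s.

A set-valued map $\Ee$ between metric spaces is \emph{lower semicontinuous} if $\{\lambda:\Ee(\lambda)\cap O\ne\emptyset\}$ is open for every open set $O$. Equivalently, $\dist(\mu,\Ee(\lambda_n))\to0$ whenever $\lambda_n\to\lambda$ and $\mu\in\Ee(\lambda)$.

\subsection{The model problem}

The Hamiltonian \eqref{model} corresponds to $L=\frac12|v|^2+v\cdot b(EZ)-V(x,X,Z)$. With $\Lambda(z)=z+b(z)$, we have
\begin{equation}\label{modelfix}
\Fix(\Ll(X,P))=\{\Ll(X,-P-b(z)):\Lambda(z)=-EP\}.
\end{equation}
Suppose that $V$ and $\psi$ are admissible and that $\psi$ is $C^1$ in $x$. Let $\bX$ satisfy condition b) of Definition \ref{defsol}, and set $z(t)=E\bdX(t)$. The Euler--Lagrange equation and the natural boundary condition give a process $\bP$, Lipschitz in $t$, such that
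\begin{equation}\label{EL}
\bdX=-\bP-b(z),\qquad \bdP=D_xV(\bX,\mu_t),\qquad \bP(T)=D_x\psi(\bX(T),m).
\end{equation}
In particular, $\Lambda(z(t))=-E\bP(t)$ for a.e.\ $t$.

\section{Existence of solutions}\label{exist}

We work under the following hypotheses.
\begin{enumerate}[label=\Alph*),ref=\Alph*,series=hyp]
\item\label{psi} $\psi$ is bounded and continuous, and is Lipschitz in $x$ with a uniform constant $\ell$.
\item\label{reg} $L$, $D_xL$ and $D_vL$ are continuous. For each $(x,\mu)$, the function $L(x,\cdot,\mu)$ is strictly convex and superlinear.
\item\label{DL} There are $c_1,c_2,c_3\ge0$ and a continuous map $v_0\colon\Pp_q\to\Rr^d$ such that $L(x,v_0(\mu),\mu)\le c_1$ and $|D_xL|\le c_2L+c_3$.
\item\label{DpH} For each $R$, there is $K_R$ such that $|D_pH(x,p,\mu)|\le K_R(1+|x|)$ if $|p|\le R$ and $\|\mu\|\le R$.
\item\label{stable} For each $M$, there are a constant $C_M$ and a lower semicontinuous map $\Ee$ on $\Qq_M$ such that
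\[
\emptyset\ne\Ee(\lambda)\subset\Fix(\lambda),\qquad \|Z\|\le C_M(1+\|X\|)\ \text{ whenever }\Ll(X,Z)\in\Ee(\lambda).
\]
\end{enumerate}

By Assumption \ref{reg}, $-D_pH$ is the unique minimizer of $L+p\cdot v$, and $H$, $D_pH$ and $D_xH$ are continuous. With Assumption \ref{DpH}, it follows that $(\lambda,\mu)\mapsto\Phi_\lambda(\mu)$ is continuous on $\Qq_M\times\Pp_q$. Moreover,
\begin{equation}\label{compact}
\{\Phi_\lambda(\mu):\lambda\in\Nn,\ \|\mu\|\le R\}\ \text{ is relatively compact if }\Nn\subset\Qq_M\text{ is compact},
\end{equation}
because the $q$-th moments of these measures are uniformly integrable. Since $\Fix(\lambda)$ is closed, we may assume that $\Ee$ has closed values. For the proof of Theorem \ref{teoexist}, we fix
\[
M=\ell+c_2(c_1T+2\|\psi\|_\infty)+c_3T.
\]

\begin{lemma}\label{control}
Suppose that Assumptions \ref{psi}--\ref{DpH} hold. Let $t\mapsto\mu_t$ be measurable with values in a compact subset $\Mm$ of $\Pp_q$, and define $u$ by \eqref{value}.
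\begin{enumerate}
\item The infimum in \eqref{value} is attained by a Lipschitz path. The function $u$ is $M$-Lipschitz in $x$ and locally Lipschitz in $(x,t)$.
\item For each Lipschitz minimizer $\bx$ for $u(x,0)$, there is a Lipschitz path $\bp$ with $|\bp|\le M$ and
\begin{equation}\label{ham}
\bdx=-D_pH(\bx,\bp,\mu_t),\qquad \bdp=D_xH(\bx,\bp,\mu_t)\qquad\text{a.e.}
\end{equation}
\item For $0<t<T$, $u(\cdot,t)$ is differentiable at $\bx(t)$ with gradient $\bp(t)$. If $u(\cdot,0)$ is differentiable at $x$, its gradient is $\bp(0)$. If $\mu_t$ is continuous in $t$, then $u$ is jointly differentiable at $(\bx(t),t)$ for $0<t<T$.
\end{enumerate}
\end{lemma}

Results of this kind are classical. Because $\mu_t$ is only measurable and the bound $M$ must not depend on it, we give a proof in the Appendix.

Next, we construct the set on which the fixed-point argument takes place. Let $R_0=(1+\|X_0\|)e^{C_MT}$, and define a continuous truncation $r\colon\Qq_M\to\Qq_M$ by
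\[
r(\Ll(X,P))=\Ll(\theta X,P),\qquad \theta=\frac{R_0}{\max\{R_0,\|X\|\}}.
\]
Every $\mu\in\Ee(r(\lambda))$ satisfies $\|\mu\|\le R_1:=R_0+C_M(1+R_0)$. Let $K=K_{\max\{M,R_1\}}$.

Let $\Nn$ be the set of laws $\Ll(X,P)\in\Qq_M$ for which $1+|X|$ is stochastically dominated by $e^{KT}(1+|X_0|)$. This set is compact in $\Pp_q$, and weak convergence in $\Nn$ implies convergence in $W_q$. By \eqref{compact}, the closure $\Mm$ of $\bigcup_{\lambda\in\Nn}\Ee(r(\lambda))$ is compact. Choose a continuous nondecreasing function $N$ such that
\[
|D_pH|+|D_xH|\le N(s)\qquad\text{if }\ 1+|x|\le e^{KT}(1+s),\quad |p|\le M,\quad \mu\in\Mm.
\]
Let $\Gamma\subset C([0,T];\Rr^{2d})$ be the closed set of paths $(\bx,\bp)$ that are Lipschitz with constant $N(|\bx(0)|)$ and satisfy
\[
|\bp|\le M,\qquad 1+|\bx|\le e^{KT}(1+|\bx(0)|).
\]
Let $\Kk$ be the set of probability measures on $\Gamma$ under which $\bx(0)$ has law $\Ll(X_0)$. By the theorems of Arzel\`a--Ascoli and Prokhorov, $\Kk$ is a compact, metrizable, convex set in the weak topology.

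For $\eta\in\Kk$, let $\lambda^\eta_t\in\Nn$ be the law of $(\bx(t),\bp(t))$, and let $m^\eta$ be the law of $\bx(T)$. Then $\lambda_t^\eta$ is continuous in $t$ and in $\eta$, and $m^\eta$ is continuous in $\eta$.

\begin{lemma}\label{selection}
There are measurable paths $\mu^\eta\colon[0,T]\to\Mm$, $\eta\in\Kk$, such that $\mu^\eta_t\in\Ee(r(\lambda^\eta_t))$ for a.e.\ $t$, and
\[
\int_0^TW_q(\mu_t^{\eta_n},\mu^\eta_t)\,dt\to0\qquad\text{whenever }\eta_n\to\eta.
\]
\end{lemma}

\begin{proof}
We use the following theorem \cite{Fr,BC}. Let $B$ be a separable Banach space. Let $F$ be a lower semicontinuous map from a compact metric space to the nonempty, closed, decomposable subsets of $L^1(0,T;B)$. Then $F$ has a continuous selection. Here, a set is decomposable if it contains $1_Af+1_{A^c}g$ for any two of its elements $f,g$ and any measurable $A\subset(0,T)$.

Embed $\Mm$ isometrically in $B=C(\Mm)$, and set
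\[
F(\eta)=\{\mu\in L^1(0,T;B):\mu_t\in\Ee(r(\lambda_t^\eta))\text{ for a.e.\ }t\}.
\]
This set is closed and decomposable. The map $t\mapsto\Ee(r(\lambda_t^\eta))$ is lower semicontinuous, hence measurable, and has nonempty compact values. By the measurable selection theorem, $F(\eta)\neq\emptyset$.

Let $\mu\in F(\eta)$ and $\eta_n\to\eta$. Choose, measurably in $t$, a point $\mu^n_t\in\Ee(r(\lambda^{\eta_n}_t))$ nearest to $\mu_t$. Because $\Ee$ is lower semicontinuous, $\mu_t^n\to\mu_t$ for a.e.\ $t$. By dominated convergence, $\mu^n\to\mu$ in $L^1$. Hence, $F$ is lower semicontinuous, and the theorem applies.
\end{proof}

Let $\mathcal O(\eta)$ be the set of $(\bx,\bp)\in\Gamma$ such that $\bx$ is optimal in \eqref{value}, from time $0$, for the data $(\mu^\eta,m^\eta)$, and $\bdx=-D_pH(\bx,\bp,\mu^\eta_t)$ a.e. The last identity means that $\bp=-D_vL(\bx,\bdx,\mu_t^\eta)$ a.e. Thus, $\bp$ is the path given by Lemma \ref{control}.

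\begin{lemma}\label{closed}
The map $\mathcal O$ has a closed graph. For all $\eta\in\Kk$ and $x\in\Rr^d$, the set $\mathcal O(\eta)$ contains a pair with $\bx(0)=x$.
\end{lemma}

\begin{proof}
Lemma \ref{control} gives an optimal pair that starts at $x$ and satisfies \eqref{ham} and $|\bp|\le M$. Since $|\bdx|\le K(1+|\bx|)$, Gronwall's inequality and the choice of $N$ show that this pair belongs to $\Gamma$.

Now, let $\eta_n\to\eta$, and let $(\bx_n,\bp_n)\in\mathcal O(\eta_n)$ converge uniformly to $(\bx,\bp)$. By Lemma \ref{selection}, we may assume that $\mu_t^{\eta_n}\to\mu_t^\eta$ a.e. Then the velocities $\bdx_n$ are uniformly bounded and converge a.e.\ to $-D_pH(\bx,\bp,\mu^\eta_t)$, which therefore equals $\bdx$. Consequently, the cost of $\bx_n$ for $\eta_n$ converges to the cost of $\bx$ for $\eta$.

Let ${\bf y}$ be a Lipschitz path with ${\bf y}(0)=\bx(0)$. The cost of ${\bf y}+\bx_n(0)-\bx(0)$ for $\eta_n$ converges to the cost of ${\bf y}$ for $\eta$. Hence, $\bx$ is optimal among Lipschitz paths, and so among all paths by Lemma \ref{control}.
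\end{proof}

\begin{proof}[Proof of Theorem \ref{teoexist}]
Let $\mathcal B(\eta)=\{\eta'\in\Kk:\eta'(\mathcal O(\eta))=1\}$. This set is convex. It is nonempty: by Lemma \ref{closed}, we can choose an element of $\mathcal O(\eta)$ as a Borel function of its initial point, and then take the image of $\Ll(X_0)$.

If $\eta_n'\to\eta'$, every point in the support of $\eta'$ is a limit of points in the supports of the $\eta_n'$. Hence, by Lemma \ref{closed}, $\mathcal B$ has a closed graph. The Kakutani--Fan--Glicksberg theorem gives $\eta\in\mathcal B(\eta)$.

By disintegrating $\eta$ with respect to $\bx(0)$, we obtain a process $(\bX,\bP)$ on $\Omega\times[0,1]$ with law $\eta$ and $\bX(0)=X_0$. It satisfies
\[
\bdX(t)=-D_pH(\bX(t),\bP(t),\mu_t^\eta).
\]
At times when $\|\bX(t)\|\le R_0$, we have $r(\lambda^\eta_t)=\lambda^\eta_t$. Thus, for a.e.\ such $t$, we have $\mu^\eta_t\in\Ee(\lambda_t^\eta)$, and so
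\begin{equation}\label{consistent}
\Ll(\bX(t),\bdX(t))=\Phi_{\lambda^\eta_t}(\mu_t^\eta)=\mu^\eta_t,\qquad \|\bdX(t)\|\le C_M(1+\|\bX(t)\|).
\end{equation}
On the largest interval $[0,t^*]$ where $\|\bX\|\le R_0$, Gronwall's inequality gives $\|\bX\|\le R_0-1$. Since $\|\bX(t)\|$ is continuous, $t^*=T$. Hence, \eqref{consistent} holds for a.e.\ $t\in[0,T]$.

Let $u$ be the value function for $(\mu^\eta,m^\eta)$. Conditions a) and b) of Definition \ref{defsol} hold by construction. Condition c) and the regularity of $u$ follow from Lemma \ref{control}.

Finally, if $X_0$ has a density, then $u(\cdot,0)$ is a.s.\ differentiable at $X_0$, and $\bP(0)=D_xu(X_0,0)$. Under the Lipschitz hypothesis, the initial value problem for \eqref{ham} has a unique solution. Therefore, $\bX$ is a function of $X_0$.
\end{proof}

\begin{remark}\label{rmkGV}
The hypotheses of \cite[Theorem 1]{GV} imply ours. Assumptions \ref{psi} and \ref{DL}, and the convexity and coercivity in Assumption \ref{reg}, are among them. In \cite{GV}, $H$ is Lipschitz on bounded sets and $D_xH$ is Lipschitz. This gives Assumption \ref{DpH} and, by convex duality, the continuity in Assumption \ref{reg}. If \eqref{velocity} has a unique solution $Z=G(X,P)$ with $G$ Lipschitz, then $\Fix(\lambda)$ is a single point that depends continuously on $\lambda$, and Assumption \ref{stable} holds with $\Ee=\Fix$.

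In that case, $\mu_t$ is continuous, $u$ is jointly differentiable along the trajectories for $0<t<T$, and $\bdX=G(\bX,\bP)$ is Lipschitz in $t$, as in \cite{GV}. Since $|u_t|=|H(x,D_xu,\mu_t)|$ a.e., $u$ is globally Lipschitz when the coercivity of $L$ is uniform along the solution.
\end{remark}

\section{Sufficient conditions}\label{suff}

To verify Assumption \ref{stable}, we use an a priori bound of Leray--Schauder type:
\begin{enumerate}[resume*=hyp]
\item\label{apriori} For each $M$, there is $C_M$ with the following property. If $\Ll(X,P)\in\Qq_M$, $0\le\tau\le1$, and $Z\in L^q$ solves $Z=-\tau D_pH(X,P,X,Z)$, then $\|Z\|\le C_M(1+\|X\|)$.
\end{enumerate}
Assumptions \ref{DpH} and \ref{apriori} both hold if, for each $M$, there are $C$ and $\rho<1$ such that
\begin{equation}\label{growth}
|D_pH(x,p,X,Z)|\le C(1+|x|+\|X\|)+\rho\|Z\|\qquad\text{for }|p|\le M.
\end{equation}
This restricts the growth of $D_pH$ in $Z$, but not its Lipschitz constant.

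\begin{pro}\label{light}
Suppose that Assumptions \ref{reg}, \ref{DpH} and \ref{apriori} hold, and that $\Fix(\lambda)$ is totally disconnected for all $M$ and all $\lambda\in\Qq_M$. Then Assumption \ref{stable} holds.
\end{pro}

\begin{proof}
Multiplication by $1+|\cdot|^q$ maps $\Pp_q$ homeomorphically onto a convex set of measures with the bounded Lipschitz norm. Hence, $\Pp_q$ is an absolute retract, and the fixed-point index is available \cite[\S12]{GD}. It assigns an integer to each compact map $\overline O\to\Pp_q$ without fixed points on $\partial O$, where $O$ is open. The index is additive in $O$, and it is invariant under compact homotopies without fixed points on $\partial O$. It vanishes if there are no fixed points, and it equals $1$ for a constant map with value in $O$.

Call a bounded open set $O$ \emph{essential for $\lambda$} if $\partial O\cap\Fix(\lambda)=\emptyset$ and $\Phi_\lambda$ has nonzero index on $O$. The index is defined by \eqref{compact}. Let $\Ee(\lambda)$ be the set of $\mu\in\Fix(\lambda)$ such that every neighborhood of $\mu$ contains an essential set.

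We claim that every essential set $O$ meets $\Ee(\lambda)$. The set $O\cap\Fix(\lambda)$ is compact and totally disconnected. Thus, it is a finite disjoint union of compact sets of arbitrarily small diameter. By additivity, one of them has a small essential neighborhood whose closure lies in $O$. Repeating this step, we obtain nested essential sets that shrink to a point of $O\cap\Ee(\lambda)$. This proves the claim.

The homotopy $\mu\mapsto\Ll(X,-\tau D_pH(X,P,\mu))$ joins $\Phi_\lambda$ to a constant map. By Assumption \ref{apriori}, its fixed points form a bounded set. Hence, a large ball is essential, and $\Ee(\lambda)\ne\emptyset$. The required growth bound is the case $\tau=1$ of Assumption \ref{apriori}.

Finally, let $O$ be essential for $\lambda$, and let $\lambda_n\to\lambda$ in $\Qq_M$. For large $n$, the maps $\Phi_{(1-s)\lambda+s\lambda_n}$, $0\le s\le1$, have no fixed point on $\partial O$. Otherwise, \eqref{compact} would give a point of $\partial O\cap\Fix(\lambda)$. Thus, $O$ is essential for $\lambda_n$, and it meets $\Ee(\lambda_n)$. Therefore, $\Ee$ is lower semicontinuous.
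\end{proof}

By \eqref{modelfix}, the proposition applies to \eqref{model} whenever $b$ is bounded and the fibers of $\Lambda$ are totally disconnected. For $d=1$, this includes every bounded real analytic $b$, such as $b(z)=-\kappa\tanh z$ for any $\kappa$.

Next, we show that any game satisfying the growth conditions becomes solvable after an arbitrarily small perturbation of the mean field seen by the players.

\begin{pro}\label{dense}
For each $\epsilon>0$, there is a continuous map $\Pi\colon\Pp_q\to\Pp_q$ such that $W_q(\Pi(\mu),\mu)\le\epsilon$ for all $\mu$, with the following property. If $L$ and $\psi$ satisfy Assumptions \ref{psi}--\ref{DL} and \eqref{growth}, then the game with Lagrangian $L(x,v,\Pi(\mu))$ has a solution for all $T$ and $X_0$.
\end{pro}

\begin{proof}
Let $(\varphi_i)$ be a locally finite partition of unity on $\Pp_q$, with $\varphi_i$ supported in a ball of radius $\epsilon$ and center $\mu_i$. Let $\mathsf c\colon[0,1]\to[0,1]$ be the Cantor function. It is continuous, vanishes only at $0$, and is locally constant on a dense open set. Define
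\[
\Pi(\mu)=\frac{\sum_i\mathsf c(\varphi_i(\mu))\,\mu_i}{\sum_i\mathsf c(\varphi_i(\mu))}.
\]
The convexity of $W_q^q$ gives $W_q(\Pi(\mu),\mu)\le\epsilon$. Hence, the new Lagrangian satisfies Assumptions \ref{reg}, \ref{DL} and \eqref{growth}. By Theorem \ref{teoexist} and Proposition \ref{light}, it suffices to show that the compact set $\{\mu:\mu=\Phi_\lambda(\Pi(\mu))\}$ contains no nondegenerate continuum.

Suppose that it contains one, $\mathcal C$. Only finitely many $\varphi_i$ are nonzero on $\mathcal C$; fix one of them. The set $\varphi_i(\mathcal C)$ is a point or an interval. In both cases, $\mathsf c\circ\varphi_i$ is constant on a nonempty open subset of $\mathcal C$. By the boundary bumping theorem \cite[Chapter V]{Na}, every such subset contains a nondegenerate continuum.

Applying this step to each index in turn, we obtain a nondegenerate subcontinuum of $\mathcal C$ on which $\Pi$ is constant. On it, $\mu=\Phi_\lambda(\Pi(\mu))$ is constant as well, which is a contradiction.
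\end{proof}

\section{A game without solutions}\label{nonexist}

\begin{proof}[Proof of Theorem \ref{teonon}]
Let $\sigma$ be a smooth odd function with bounded derivatives such that $|\sigma|\le2$, $\sigma(s)=s$ for $|s|\le1$, and $0\le\sigma'(s)<1$ for $|s|>1$. Let $\chi\in C_c^\infty(-1,1)$ satisfy $\chi\ge0$ and $\chi(0)=1$. Let $\alpha_1,\alpha_2\in C_c^\infty(\Rr)$ satisfy $\alpha_1(x)=x$ and $\alpha_2(x)=|x|$ for $1\le|x|\le4$.

We take $X_0$ uniformly distributed on $\{2\le|x|\le3\}$. We consider \eqref{model} with $b=-\sigma$ and
\begin{align*}
V(x,X,Z)&=\alpha_1(x)\,\sigma(EX)+\alpha_2(x)\big(6\sigma(EZ/6)+\chi(EZ)\big),\\
\psi(x,X)&=-\alpha_1(x)\,\sigma\big(E\alpha_2(X)-\tfrac52\big)+\alpha_2(x)\,\sigma(EX).
\end{align*}
The functions $b$, $V$ and $\psi$ are bounded, and so are all their derivatives. Hence, the convexity, growth and Lipschitz assumptions of \cite{GV} on $L$, $H$ and $\psi$, other than Assumption G, all hold. Clearly, $D_pH=p-\sigma(EZ)$ is $1$-Lipschitz in $Z$.

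The function $\Lambda(z)=z-\sigma(z)$ is onto, vanishes exactly on $[-1,1]$, and is strictly increasing outside this interval. By \eqref{modelfix}, equation \eqref{velocity} is always solvable.

A solution in the sense of \cite{GV} also satisfies Definition \ref{defsol}. Indeed, $u$ is the value function by the comparison principle, and b) follows by differentiating $u(\bX(t),t)$. So, suppose that $\bX$ satisfies b), with $T\le1$.

By \eqref{EL}, $|\bdX|$ is bounded by a constant independent of $T$. For small $T$, we therefore have $|\bX(t)-X_0|\le1$. Each player then stays in $\{1\le|x|\le4\}$ and keeps the sign $\varsigma$ of $X_0$. Set
\[
a=E\bX,\qquad y=E[\varsigma\bX]-\tfrac52,\qquad z=E\bdX,\qquad \pi=-E\bP.
\]
Then $a(0)=y(0)=0$, $|a|\le1$ and $|y|\le1$. Since $E\varsigma=0$, \eqref{EL} gives $\dot\pi=-a$, $\pi(T)=y(T)$ and $\dot y=-E[\varsigma\bP]$. Thus, $|\pi|\le2$ and $|z|\le4$, so that $6\sigma(z/6)=z$. Using \eqref{EL} again, we obtain
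\begin{equation}\label{ode}
\begin{cases}
\dot a=z,\qquad \Lambda(z)=\pi,\qquad \dot\pi=-a,\qquad \ddot y=-z-\chi(z),\\
a(0)=y(0)=0,\qquad \pi(T)=y(T),\qquad \dot y(T)=-a(T).
\end{cases}
\end{equation}
It follows that $\dot y(t)=-a(t)+\int_t^T\chi(z)\,ds$. Integrating over $[0,T]$ and using $\dot\pi=-a$ and $\pi(T)=y(T)$, we get
\begin{equation}\label{loop}
\pi(0)=\int_0^Tt\,\chi(z(t))\,dt.
\end{equation}

Let $\Psi(s)=\int_0^s\Lambda^{-1}$. This function is locally Lipschitz and is positive for $s\ne0$. The energy $e=\frac12a^2+\Psi(\pi)$ is constant. Indeed, $\dot e=az-za=0$ a.e.\ on $\{\pi\ne0\}$. Almost everywhere on $\{\pi=0\}$, both $a=-\dot\pi$ and the derivative of $\Psi(\pi)$ vanish, so $\dot e=0$ there as well. Hence, $e\equiv\Psi(\pi(0))$.

If $\pi(0)=0$, then $a\equiv0$ and $z=0$ a.e. Then \eqref{loop} gives $\pi(0)=T^2/2$, a contradiction.

If $\pi(0)\ne0$, then $e>0$, so $\dot\pi=-a\ne0$ at every zero of $\pi$. Thus, $\pi$ has finitely many zeros, and $|z|>1$ a.e. Then \eqref{loop} gives $\pi(0)=0$, again a contradiction.
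\end{proof}

\begin{remark}
Noise does not remove this obstruction. Let $d=2$, $EX_0=0$, $b(z)=(-\sigma(z_1),0)$, and
\[
V=x_1EX_1+x_2\big(EZ_1+\chi(EZ_1)\big),\qquad \psi=-x_1EX_2+x_2EX_1,
\]
where $Z$ denotes the control. These costs are linear in $x$. Hence, the optimal control is deterministic, and it does not change if an independent Brownian motion is added to the state of each player. In an equilibrium, $a=E\bX_1$ and $y=E\bX_2$ would solve \eqref{ode}. Therefore, this game has no equilibrium for any $T>0$ and any intensity of the noise.
\end{remark}

\section{Necessity}\label{necessity}

In this section, we prove Theorem \ref{teoiff}. First, we show that the game can impose an essentially arbitrary nonlocal relation on its mean velocity. Then, we use such relations to rule out every unstable solution of the velocity equation.

\subsection{Realizing a rule by a game}

Let $\Yy$ be the set of nonnegative Radon measures on $(0,T)\times\Rr^d$ whose first marginal is at most the Lebesgue measure. With the vague topology, $\Yy$ is compact and metrizable; we fix a metric bounded by $1$. For open $O$, the map $\nu\mapsto\nu(O)$ is lower semicontinuous. To $z\in L^\infty(0,T;\Rr^d)$, we associate the measure $\delta_z=dt\otimes\delta_{z(t)}\in\Yy$.

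A \emph{rule} is a continuous map $\Theta\colon\Yy\to C^1([0,T];\Rr^d)$. We set $\|\Theta\|=\max_\nu\|\Theta(\nu)\|_{C^1}$. A rule is \emph{supported in} $I$ if every $\Theta(\nu)$ vanishes outside $I$.

\begin{lemma}\label{realize}
For each rule $\Theta$, there are admissible $V$, $\psi$ and an initial condition $X_0\in L^q$ with a density such that the following holds. For every solution of \eqref{mfge} with the Hamiltonian \eqref{model}, the mean velocity $z=E\bdX$ satisfies
\begin{equation}\label{rule}
\Lambda(z(t))=\Theta(\delta_z)(t)\qquad\text{for a.e.\ }t.
\end{equation}
\end{lemma}

\begin{proof}
Choose $h_j\in C_c((0,T)\times\Rr^d)$, $j\ge1$, with $|h_j|\le1$, such that the functionals $y_j(\nu)=\int t\,h_j\,d\nu$ separate the points of $\Yy$. We extend each $h_j$ by zero. The map $y=(y_j)_j$ embeds $\Yy$ as a compact subset of $\Rr^{\mathbb N}$. By Tietze's theorem, there are bounded continuous maps $F\colon\Rr\times\Rr^{\mathbb N}\to\Rr^d$ and $F_T\colon\Rr^{\mathbb N}\to\Rr^d$ such that
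\[
\frac{d}{dt}\Theta(\nu)(t)=F(t,y(\nu)),\qquad \Theta(\nu)(T)=F_T(y(\nu)).
\]

We divide the population into groups $k=0,1,2,\dots$. Group $1$ will serve as a reference and group $2$ as a clock. Group $2j+1$ will record $y_j(\delta_z)$ in its final position, and group $2j+2$ will display this number in its velocity at all times. Group $0$ will adjust the mean momentum.

Group $k$ has mass $m_k=2^{-k-1}$ and starts uniformly distributed on the unit ball centered at $a_k=(k-1)Re_1$. Here, $R$ is a large constant to be chosen. This defines the law of $X_0$, which has a density, finite moments of all orders, and mean zero.

Let $\varrho\in C_c^\infty(B_{1/2})$ equal $1$ on $B_{1/4}$, and set
\[
\varrho_k(x)=\varrho\big((x-a_k)/R\big),\qquad \zeta_k(x)=\varrho_k(x)(x-a_k).
\]
The $\zeta_k$ have disjoint supports, and their derivatives $D\zeta_k$ are bounded independently of $k$ and $R$. Define the following continuous functions of $\Ll(X,Z)$:
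\begin{align*}
\xi_k&=m_k^{-1}E\,\zeta_k(X-EX),& \hat\xi_k&=(\xi_k-\xi_1)\cdot e_1,\\
w_k&=m_k^{-1}E[\varrho_k(X-EX)Z],& \hat w_k&=(w_k-w_1)\cdot e_1.
\end{align*}
Let $[s]$ denote the projection of $s\in\Rr$ onto $[-T^2,T^2]$. Set
\[
g_2=-e_1,\qquad f_{2j+1}=h_j(\hat\xi_2,EZ)\,e_1,\qquad g_{2j+2}=-[\hat\xi_{2j+1}]\,e_1\qquad(j\ge1).
\]
Let all the other $f_k$ and $g_k$ with $k\ge1$ be zero, and define $f_0$ and $g_0$ by
\begin{equation}\label{driver}
\sum_{k\ge0}m_kf_k=-F\big(\hat\xi_2,(\hat w_{2j+2})_j\big),\qquad \sum_{k\ge0}m_kg_k=-F_T\big((\hat\xi_{2j+1})_j\big).
\end{equation}
The $f_k$ and $g_k$ are continuous, and they are bounded independently of $k$ and $R$. The $g_k$ depend only on $\Ll(X)$. Therefore,
\[
V(x,X,Z)=\sum_kf_k\cdot\zeta_k(x-EX),\qquad \psi(x,X)=\sum_kg_k\cdot\zeta_k(x-EX)
\]
are admissible and smooth in $x$.

Consider any solution of the game. By \eqref{EL}, $|\bP|\le C_0$ for a constant $C_0$ independent of $R$. Moreover,
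\[
\frac{d}{dt}(\bX-E\bX)=-(\bP-E\bP).
\]
We fix $R>4(1+2C_0T)$. Then each player in group $k$ satisfies $|\bX-E\bX-a_k|<R/4$ at all times. By \eqref{EL}, all these players have the same momentum $p_k(t)$, with $\dot p_k=f_k$ and $p_k(T)=g_k$. In particular, $p_1=0$. Along the solution, we thus have
\[
\hat\xi_k(t)=-\int_0^tp_k\cdot e_1\,ds,\qquad \hat w_k(t)=-p_k(t)\cdot e_1\quad\text{a.e.}
\]
For $k=2$, this gives $\hat\xi_2(t)=t$. Next,
\[
\hat\xi_{2j+1}(T)=\int_0^T\!\!\int_t^Th_j(s,z(s))\,ds\,dt=y_j(\delta_z).
\]
Since $|y_j|\le T^2$, it follows that $\hat w_{2j+2}(t)=y_j(\delta_z)$ for a.e.\ $t$.

By \eqref{driver}, the function $\pi=-E\bP=-\sum_km_kp_k$ now satisfies $\dot\pi=F(t,y(\delta_z))$ and $\pi(T)=F_T(y(\delta_z))$. Hence, $\pi=\Theta(\delta_z)$. Since $\Lambda(z)=\pi$ a.e., we obtain \eqref{rule}.
\end{proof}

\subsection{Enforceable sets}

\begin{df}
A closed, possibly empty, set $A\subset\Rr^d$ is \emph{enforceable at} $\pi\in\Rr^d$ if the following holds. For each open interval $I\subset(0,T)$ and each $\epsilon>0$, there is a rule $\Theta$ supported in $I$, with $\|\Theta\|\le\epsilon$, such that for every $z\in L^\infty(0,T;\Rr^d)$,
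\[
\Lambda(z)=\pi+\Theta(\delta_z)\ \text{ a.e.\ in }I\qquad\Longrightarrow\qquad z\in A\ \text{ a.e.\ in }I.
\]
\end{df}

The zero rule shows that $\Lambda^{-1}(\pi)$ is enforceable at $\pi$. The next lemma is the key step.

\begin{lemma}\label{enforce}
Let $\pi\in\Rr^d$, and let $U_1,U_2,\dots$ be open subsets of $\Rr^d$. Suppose that, for each $i$, there are points $\pi_{i,l}\to\pi$ as $l\to\infty$, and sets $A_{i,l}$ that are enforceable at $\pi_{i,l}$ and disjoint from $U_i$. Then $\Rr^d\setminus\bigcup_iU_i$ is enforceable at $\pi$.
\end{lemma}

\begin{proof}
Fix $I$ and $\epsilon$. To simplify the notation, we take $I=(0,1)$; the general case differs by an affine change of time.

Choose nonempty open intervals $J_i$ and functions $\vartheta_i\in C_c^\infty(\frac12,\frac34)$ with pairwise disjoint supports such that $\vartheta_i=1$ on $J_i$. Write $\{s\}$ for the fractional part of $s$. For $n\ge1$, set
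\[
D_n=\big\{t\in I:\{2^nt\}\in(\tfrac12,\tfrac34)\big\},\qquad E_{i,n}=\big\{t\in I:\{2^nt\}\in J_i\big\},
\]
and let $\vartheta_{i,n}(t)=\vartheta_i(\{2^nt\})1_I(t)$. If $t\in D_n$, then $\{2^{n+1}t\}<\frac12$. Therefore, $D_n\cap D_{n+1}=\emptyset$.

We first construct one rule for each $n$. Given $l$, and a component $J$ of $E_{i,n}$, let $\Theta_J$ be a rule supported in $J$ that enforces $A_{i,l}$ at $\pi_{i,l}$ on $J$. Define
\[
\Theta_n(\nu)=\sum_{i\le n}\Big((\pi_{i,l}-\pi)\,\vartheta_{i,n}+\sum_{J}\Theta_J(\nu)\Big),
\]
where $J$ runs over the finitely many components of $E_{i,n}$. By taking $l=l(n)$ large and the $\Theta_J$ small, we ensure that $\|\Theta_n\|\le2^{-n}\epsilon$.

The rule $\Theta_n$ is supported in $D_n$. On a component $J$ of $E_{i,n}$ with $i\le n$, we have $\pi+\Theta_n=\pi_{i,l}+\Theta_J$. Hence,
\begin{equation}\label{level}
\Lambda(z)=\pi+\Theta_n(\delta_z)\ \text{ a.e.\ in }D_n\qquad\Longrightarrow\qquad\delta_z\in C_n,
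\end{equation}
where
\[
C_n=\{\nu\in\Yy:\nu(E_{i,n}\times U_i)=0\text{ for all }i\le n\}.
\]
Each $C_n$ contains the zero measure.

Next, we combine these rules so that the level $n$ that is used always contradicts \eqref{level}. Define
\[
f(\nu)=\sum_{n\ge1}2^{-n}\dist\Big(\nu,\bigcup_{k\ge n}C_k\Big).
\]
This function is continuous, $0\le f\le1$, and $f\le2^{-n}$ on $C_n$. Let $\phi\colon\Rr\to[0,1]$ be continuous, equal to $1$ on $[1,2]$, and equal to $0$ outside $(\frac12,4)$. Set
\[
\Theta(\nu)=\sum_{n\ge1}\phi\big(2^nf(\nu)\big)\,\Theta_n(\nu).
\]
The series converges in $C^1$, uniformly in $\nu$. Thus, $\Theta$ is a rule supported in $I$, and $\|\Theta\|\le\epsilon$.

Let $z$ satisfy $\Lambda(z)=\pi+\Theta(\delta_z)$ a.e.\ in $I$. We claim that $f(\delta_z)=0$. Otherwise, $2^{-n}<f(\delta_z)\le2^{1-n}$ for some $n\ge1$. In the series for $\Theta(\delta_z)$, the $n$-th coefficient is then $1$, and the only other terms that can be nonzero have indices $n\pm1$. These vanish on $D_n$. By \eqref{level}, $\delta_z\in C_n$, so $f(\delta_z)\le2^{-n}$. This contradiction proves the claim.

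Since $f(\delta_z)=0$, there are $n_k\to\infty$ and $\nu_k\in C_{n_k}$ with $\nu_k\to\delta_z$. For each $i$ and each open interval $I'\subset I$, we obtain
\[
|\{t\in I':z(t)\in U_i\}|\le\liminf_k\nu_k(I'\times U_i)\le\lim_k|I'\setminus E_{i,n_k}|=(1-|J_i|)\,|I'|.
\]
By the Lebesgue density theorem, the set $\{t\in I:z(t)\in U_i\}$ is null. As $i$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoiff}]
It is clear that (i) implies (ii).

Assume (ii). Let $\Gg(\pi)\subset\Lambda^{-1}(\pi)$ be the intersection of all the sets that are enforceable at $\pi$. By the Lindel\"of property, countably many of these sets have the same intersection. Lemma \ref{enforce}, applied with constant sequences, shows that $\Gg(\pi)$ is itself enforceable at $\pi$.

Suppose that $\Gg(\pi)=\emptyset$. Taking $I=(0,T)$, we find a rule $\pi+\Theta$ for which \eqref{rule} has no solution $z\in L^\infty$. By Lemma \ref{realize}, this contradicts (ii). Hence, $\Gg(\pi)\ne\emptyset$ for every $\pi$.

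Let $U$ be open, and let $\pi_l\to\pi$ with $\Gg(\pi_l)\cap U=\emptyset$. By Lemma \ref{enforce}, $\Rr^d\setminus U$ is enforceable at $\pi$, and so $\Gg(\pi)\cap U=\emptyset$. Thus, $\{\pi:\Gg(\pi)\cap U\ne\emptyset\}$ is open. For $S=\bigcup_\pi\Gg(\pi)$, this set is exactly $\Lambda(S\cap U)$. This proves (iii).

Assume (iii). The map $\Gg(\pi)=S\cap\Lambda^{-1}(\pi)$ is lower semicontinuous and has nonempty values. The open sets $\Lambda(S\cap B_R)$ increase with $R$ and cover $\Rr^d$. Given $M$, one of them therefore contains $\overline{B_M}$. For this $R$, set
\[
\Ee(\Ll(X,P))=\{\Ll(X,-P-b(z)):z\in\Gg(-EP),\ |z|<R\}.
\]
This map is lower semicontinuous on $\Qq_M$ and has nonempty values. By \eqref{modelfix}, $\Ee(\lambda)\subset\Fix(\lambda)$. The corresponding velocities are bounded by $M+\sup_{B_R}|b|$. This proves (iv).

Finally, for admissible $V$ and $\psi$, Assumptions \ref{psi}--\ref{DpH} hold with $v_0=0$ and $c_2=0$. Hence, (iv) implies (i) by Theorem \ref{teoexist}.
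\end{proof}

In the monotone case, the criterion says that unique solvability of \eqref{velocity} cannot be weakened.

\begin{cor}
Suppose that $\Lambda$ is monotone; for example, let $b$ be $1$-Lipschitz. Then the statements in Theorem \ref{teoiff} hold if and only if $\Lambda$ is a bijection.
\end{cor}

\begin{proof}
A continuous bijection of $\Rr^d$ is open, so it satisfies (iii).

Conversely, assume (iii), and let $\Lambda(z_0)=\Lambda(z_1)=\pi$ and $e=z_1-z_0$. Take $z\in S\cap\Lambda^{-1}(\pi)$. As $s\downarrow0$, there are points $z_s^\pm\to z$ with $\Lambda(z_s^\pm)=\pi\pm se$. Monotonicity gives $(z^+_s-z_1)\cdot e\ge0$ and $(z_s^--z_0)\cdot e\le0$. In the limit, $z_1\cdot e\le z\cdot e\le z_0\cdot e$, so $e=0$.
\end{proof}

\section{Final remarks}\label{final}

The solutions in Theorem \ref{teoexist} are Lipschitz in time, and in general none of them is $C^1$. To see this, let $d=1$ and $\Lambda(z)=z-2\tanh z$, and apply Lemma \ref{realize} to the rule $\Theta(\nu)(t)=4t/T-2$. The resulting game has a solution by Proposition \ref{light} and Theorem \ref{teoexist}. If its mean velocity $z$ were continuous, then \eqref{rule} would make $z$ strictly monotone, with $z(0)<-2$ and $z(T)>2$. It would also make $\Lambda$ injective on $[z(0),z(T)]$, which is false.

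Our results have two limitations. First, we have proved that Assumption \ref{stable} is necessary only for the class \eqref{model}, and the proof uses potentials that depend on $Z$. We do not give a necessary and sufficient condition for general Lagrangians, or for the smaller class of potentials $V(x,X)$. Second, we have kept the growth conditions of \cite{GV}. Thus, Theorem \ref{teoexist} does not include constraints, as in \cite{BGP}, or costs that grow quadratically in $x$.

\appendix
\section*{Appendix: Proof of Lemma \ref{control}}

\begin{proof}
Because $\Mm$ is compact, $L$, $D_xL$ and $D_vL$ are bounded and uniformly continuous on bounded sets of $(x,v)$, uniformly in $\mu\in\Mm$. Since $L\ge-H(x,0,\mu)$, the cost of every absolutely continuous path is well defined in $(-\infty,\infty]$. Assumption \ref{DL} and Gronwall's inequality give
\begin{equation}\label{shift}
|L(x+y,v,\mu)-L(x,v,\mu)|\le|y|\,e^{c_2|y|}\big(c_2L(x,v,\mu)+c_3\big).
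\end{equation}

\emph{Step 1: minimizers with bounded speed.}
Fix $(x,t)$ and $n\ge\max_{\Mm}|v_0|$. By the Arzel\`a--Ascoli theorem and the convexity of $L$ in $v$, the cost attains its minimum over $n$-Lipschitz paths. Let $\bx$ be any minimizer in this class. Comparison with the path of velocity $v_0(\mu_s)$ gives $\int_t^TL\,ds\le c_1T+2\|\psi\|_\infty$ along $\bx$. Hence,
\begin{equation}\label{action}
\int_t^T|D_xL|\,ds\le\int_t^T(c_2L+c_3)\,ds\le M-\ell.
\end{equation}
Consider the convex set of Lipschitz paths $h$ with $h(t)=0$ and $|\bdx+\dot h|\le n$ a.e. Comparing $\bx$ with $\bx+\epsilon h$ and letting $\epsilon\downarrow0$, we get
\[
\max_{|\xi|\le\ell}\Big(\int_t^T(D_xL\cdot h+D_vL\cdot\dot h)\,ds+\xi\cdot h(T)\Big)\ge0.
\]
By the minimax theorem, a single $\xi$ with $|\xi|\le\ell$ works for all such $h$. Set $\bp(s)=\xi+\int_s^TD_xL$. Then $\bp$ is Lipschitz, and $|\bp|\le M$ by \eqref{action}. An integration by parts gives $\int_t^T(D_vL+\bp)\cdot\dot h\,ds\ge0$. Thus, for a.e.\ $s$, the vector $\bdx(s)$ minimizes $L(\bx(s),v,\mu_s)+\bp(s)\cdot v$ over $|v|\le n$.

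Evaluate $D_pH$ at $(\bx,\bp,\mu_s)$. If $|D_pH|\le n$, then $\bdx=-D_pH$. Otherwise, $|\bdx|\le n<|D_pH|$. In both cases, Assumption \ref{DpH} gives $|\bdx|\le|D_pH|\le K(1+|\bx|)$, where $K$ depends only on $M$ and $\Mm$. By Gronwall's inequality,
\[
|\bdx|\le|D_pH|\le n_0:=Ke^{KT}(1+|x|).
\]
Consequently, for $n\ge n_0$, we have $\bdx=-D_pH$ and $\bdp=-D_xL=D_xH$, and the minimum value does not depend on $n$. So, there is a minimizer among all Lipschitz paths. Every such minimizer is also a minimizer for the $n$-Lipschitz problem with $n$ large, and therefore satisfies \eqref{ham}.

\emph{Step 2: the value function.}
Let $\bx$ be absolutely continuous with finite cost, and let $\bx_n$ start at the same point with velocity $\bdx\,1_{\{|\bdx|\le n\}}$. Then $\bx_n\to\bx$ uniformly. By \eqref{shift} and dominated convergence, the costs converge. Hence, the minimizer from Step 1 is optimal among all absolutely continuous paths.

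Translating this minimizer by $y$ and using \eqref{shift} and \eqref{action}, we obtain
\[
u(x+y,t)-u(x,t)\le|y|\big(e^{c_2|y|}(M-\ell)+\ell\big).
\]
Subdividing segments, we conclude that $u$ is $M$-Lipschitz in $x$. For $t<t'$, dynamic programming gives
\[
\int_t^{t'}L(\bx,\bdx,\mu_s)\,ds+u(\bx(t'),t')=u(x,t)\le\int_t^{t'}L(x,0,\mu_s)\,ds+u(x,t').
\]
Since $|\bdx|\le n_0$, it follows that $u$ is locally Lipschitz in $t$. This proves the first two assertions.

\emph{Step 3: differentiability.}
Let $(\bx,\bp)$ be as in the second assertion, and let $0\le t<T$. Let $\theta$ be affine on $[t,T]$, with $\theta(t)=1$ and $\theta(T)=0$. If $t>0$, extend $\theta$ affinely to $[0,t]$ with $\theta(0)=0$.

Along $\bx$, we have $D_vL=-\bp$ and $D_xL=-\bdp$. Therefore, replacing $\bx$ by $\bx+\theta y$ changes the running cost on $[t,T]$ by $\bp(t)\cdot y+o(|y|)$. Thus,
\[
u(\bx(t)+y,t)\le u(\bx(t),t)+\bp(t)\cdot y+o(|y|).
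\]
For $t=0$, this proves the claim about $\bp(0)$.

For $t>0$, the running cost on $[0,t]$ changes by $-\bp(t)\cdot y+o(|y|)$. Dynamic programming on $[0,t]$ gives
\[
u(x,0)\le\int_0^tL(\bx,\bdx,\mu_s)\,ds-\bp(t)\cdot y+o(|y|)+u(\bx(t)+y,t),
\]
while $u(x,0)=\int_0^tL(\bx,\bdx,\mu_s)\,ds+u(\bx(t),t)$. This is the reverse inequality, so $D_xu(\bx(t),t)=\bp(t)$.

The error terms are uniform for $t$ in compact subsets of $(0,T)$. If $\mu_t$ is continuous, then $\bx(t)$ and $u(\bx(t),t)$ are $C^1$ in $t$, and the joint differentiability follows.
\end{proof}

\end{document}
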